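\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsthm,mathtools,hyperref}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\mul}{MUL}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Multiplicative Bidding in Ad Auctions:\\ Approximability and Inefficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{multiplicative bidding}, a budget-constrained advertiser chooses a multiplier for each of the $n$ settings of each of $d$ features, and her bid in an auction is the product of the multipliers that apply to it. Bateni, Feldman, Mirrokni and Wong (EC 2014) studied two features. For multiplicative prices and monotone values they bounded the loss against unrestricted bidding between $1$ and $O(\log n)$, and they left the case of more features open. We resolve both problems.
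First, the loss in their setting is $\Theta(\sqrt{\log n})$, and finding the best multipliers admits a polynomial-time approximation scheme.
Second, for every fixed $d$, the loss is $\Theta(n^{(d-1)/2})$ in general, and $\Theta(\sqrt{n^{d-2}\log n})$ when prices are multiplicative and values are monotone along one feature.
Finally, under the Small Set Expansion Hypothesis, the exponent $(d-1)/2$ is also the threshold for efficiently approximating the best multipliers in general instances, unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
\end{abstract}

\section{Introduction}

Search engines sell advertising through auctions, one for each query. What a query is worth to an advertiser, and what it costs her, depend on features such as the location of the user, the time of day and the device. These features have far too many combinations for her to enter a bid on each. Platforms therefore offer a compact language of \emph{bid adjustments}: she sets one multiplier per location, one per time slot and one per device, and the platform bids their product on her behalf.

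How much does she lose by using this language? A multiplier acts on many auctions at once, so she cannot pick the auctions she wants one by one. If all prices are equal and she wins both London in the morning and Paris in the evening, then she must also win London in the evening or Paris in the morning. Such unwanted purchases use up her budget, and limiting them is a combinatorial problem.

Bateni, Feldman, Mirrokni and Wong~\cite{BFMW} formalized this problem for two features with $n$ settings each. They showed that the advertiser can lose a factor $\Theta(\sqrt n)$ of the value that individual bids would give her. Guided by auction data, they then assumed that prices are themselves multiplicative and that values are monotone along one feature. Their main result is an $O(\log n)$-approximation for this case. They gave no lower bound for it, so it remained possible that the language loses only a constant factor there. They also explicitly left open the extension to more than two features, which is the form in which platforms offer the language. We answer both questions.

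\subsection{Our Contribution}

Let $\opt$ be the best value attainable with individual bids, and $\mul$ the best value attainable with multipliers. We call $\opt/\mul$ the \emph{gap}. The number $d$ of features is a constant.

\begin{itemize}
\item[-] First, for \emph{two features} with multiplicative prices and monotone values, the worst-case gap is $\Theta(\sqrt{\log n})$. The lower bound holds even if values are monotone along both features. In contrast, $\mul$ can be approximated to within $1-\eps$ in polynomial time, without exceeding the budget (Theorem~\ref{thm:ptas}). The best previous ratio against either benchmark was $O(\log n)$.

\item[-] Second, for \emph{any number of features}, the worst-case gap is $\Theta(n^{(d-1)/2})$. With multiplicative prices and values monotone along one feature, it is $\Theta(\sqrt{n^{d-2}\log n})$. Assuming monotonicity along all features improves this by at most a factor $O(\log n)$ (Theorem~\ref{thm:gap}). All our upper bounds come with polynomial-time algorithms.

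\item[-] Third, on \emph{hardness}, approximating $\mul$ within $n^{(d-1)/2-\eps}$ in general instances is intractable, assuming the Small Set Expansion Hypothesis and $\mathsf{NP}\not\subseteq\mathsf{BPP}$ (Theorem~\ref{thm:hard}). This is our only conditional result.
\end{itemize}

\subsection{Related Work}

\paragraph{Compact bidding languages.}
The closest work is~\cite{BFMW}. Besides the model, we use four of its ideas: the description of two-dimensional bids as staircases, the crossing argument in the example above, the grouping of rows by rounded price, and the bidding rule behind its $O(\sqrt n)$-approximation. That paper also proves hardness within $n^{1/2-\eps}$ for $d=2$, assuming only $\mathsf{NP}\not\subseteq\mathsf{BPP}$. Earlier, Feldman, Muthukrishnan, P\'al and Stein~\cite{FMPS} analyzed uniform bidding under a budget. Bateni, Esfandiari, Mirrokni and Seddighin~\cite{BEMS} studied the seller's problem of setting multiplicative reserve prices.

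\paragraph{Counting the outcomes of multipliers.}
Filos-Ratsikas, Kokkalis and Latifian~\cite{FKL} enumerate the outcomes of a pacing game by cutting the space of multipliers with a hyperplane arrangement. One of our lower bounds uses such a decomposition, with Buck's bound on the number of regions~\cite{Buck}, in a union bound. This count costs a logarithmic factor, so our tight bounds use a coarser description of the outcomes (Lemma~\ref{lem:dyadic}).

\paragraph{Approximation schemes.}
Our scheme uses three classical tools: rounding of values~\cite{IK}, shifting~\cite{HM}, and the observation of Chekuri and Khanna~\cite{CK} that a total can be split approximately among logarithmically many classes in only polynomially many ways. The additional difficulty here is that many sets must be rounded at once while remaining nested.

\section{Preliminaries}

An instance has $d\ge2$ features, or \emph{dimensions}, and a set of \emph{cells} $X=[n_1]\times\dots\times[n_d]$. Each cell $x$ has a price $p_x>0$ and a value $v_x\ge0$, and there is a budget $B>0$. All these numbers are rational and given explicitly. We write $p(T)$ and $v(T)$ for sums over $T\subseteq X$, and call $T$ \emph{affordable} if $p(T)\le B$. We assume that some affordable cell has positive value. Unless stated otherwise, $n=\max_k n_k$. Logarithms are binary, and asymptotic notation hides factors depending on $d$.

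\paragraph{Bids and benchmarks.}
A \emph{bid} consists of multipliers $r_k(a)\ge0$ for $k\in[d]$ and $a\in[n_k]$. It \emph{captures} the set of cells $x$ with $\prod_k r_k(x_k)\ge p_x$, and such sets are called \emph{capturable}. Thus $\opt$ is the largest value of an affordable set, and $\mul$ is the largest value of an affordable capturable set.

A \emph{box} is a product set $A_1\times\dots\times A_d$, and the $A_k$ are its \emph{sides}. The intersection of a capturable set with a box is capturable, since we can set the multipliers outside the sides to $0$. In particular, every single cell is capturable.

\paragraph{Multiplicative prices and monotone values.}
Prices are \emph{multiplicative} if $p_x=\prod_k p_k(x_k)$ for positive factors $p_k(a)$. Values are \emph{monotone along dimension $k$} if $v_x$ is non-increasing in $x_k$. A \emph{threshold set} is a set of the form
\[
\Big\{x\in X:\sum_k f_k(x_k)\le0\Big\},\qquad f_k:[n_k]\to\mathbb R\cup\{+\infty\}.
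\]
With multiplicative prices, the substitution $r_k(a)=p_k(a)2^{-f_k(a)}$ shows that the capturable sets are exactly the threshold sets.

For $d=2$, describe a set of cells by the set $R_j$ of rows that it contains in each column $j$. It is a \emph{staircase} if the $R_j$ are pairwise nested. Every threshold set is a staircase. Conversely, a staircase is the threshold set of $f_1(i)=\min\{|R_j|:i\in R_j\}$ and $f_2(j)=-|R_j|$.

\paragraph{Threshold sets and random sets.}
The \emph{level} of a positive integer $\rho$ is $\lfloor\log\rho\rfloor$. Let $D_t$ be the set of integers in $(2^{t-1},2^t]$, for $t\ge0$. These sets are disjoint and $|D_t|\ge2^{t-1}$. There are $2^t$ integers of level $t$, and none is smaller than a member of $D_t$.

\begin{lemma}\label{lem:dyadic}
There is a family $\U$ of $2^{O(n)}$ subsets of $X$ such that every threshold set $T$ lies in some $U\in\U$ with $|U|\le2^d|T|$. Moreover, $T$ contains a box with at least $|T|/(2+2\log n)^d$ cells, which can be found in polynomial time from the $f_k$.
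\end{lemma}

\begin{proof}
Rank the settings of each dimension $k$ by increasing $f_k$. Lowering a rank keeps a cell in $T$. The levels of the ranks cut $X$ into at most $(1+\log n)^d$ boxes. Let $U$ be the union of those that meet $T$.

If the box with levels $(t_1,\dots,t_d)$ meets $T$, then $T$ contains its \emph{shadow}, the box of cells with ranks in $D_{t_1}\times\dots\times D_{t_d}$. Shadows are disjoint, and each has at least $2^{-d}$ times as many cells as its box. Hence $|U|\le2^d|T|$, and the largest of these shadows has the required size.

It remains to count the possible $U$. In dimension $k$, fewer than $2^{t+1}$ settings have level at most $t$. Choosing these sets from the top down, each as a subset of the previous one, shows that there are at most $2^{4n_k}$ assignments of levels. Given the levels, there are at most $2^{(1+\log n)^d}=2^{O(n)}$ unions of boxes.
\end{proof}

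A \emph{$\delta$-random} subset of a finite set contains each element independently with probability $\delta$.

\begin{lemma}\label{lem:random}
Let $\U$ be a family of subsets of $H$, and let $P\subseteq H$ be $\delta$-random. With probability at least $3/4$, every $U\in\U$ satisfies $|U\cap P|\le2\delta|U|+\ln(4|\U|)$.
\end{lemma}

\begin{proof}
We have $\mathbb E[e^{|U\cap P|}]=(1+\delta(e-1))^{|U|}\le e^{2\delta|U|}$. Apply Markov's inequality and a union bound.
\end{proof}

By the two lemmas, there is a constant $C=C(d)$ such that, with probability at least $3/4$, a $\delta$-random $P\subseteq X$ satisfies
\begin{equation}\label{eq:spread}
|T\cap P|\le C(\delta|T|+n)\qquad\text{for every threshold set }T.
\end{equation}
We will also use that, by Chebyshev's inequality, a binomial variable of mean $\mu$ lies in $[\mu/2,2\mu]$ with probability at least $1-4/\mu$.

\section{Complexity of Bid Optimization}

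In this section the benchmark is $\mul$. We begin with hardness in general instances, and then turn to the main setting of~\cite{BFMW}.

\subsection{Hardness of approximation}

In \emph{Maximum Balanced Biclique} (MBB), we are given a bipartite graph with $n$ vertices per side and seek a subgraph $K_{t,t}$ with $t$ as large as possible. Manurangsi~\cite{Man} proved that, assuming the Small Set Expansion Hypothesis (SSEH)~\cite{RS} and $\mathsf{NP}\not\subseteq\mathsf{BPP}$, MBB has no polynomial-time $n^{1-\alpha}$-approximation for any constant $\alpha>0$. The proof is a randomized gap reduction, so it covers randomized algorithms.

\begin{theorem}\label{thm:hard}
Fix $d\ge2$ and $\eps\in(0,1/2)$. Assuming SSEH and $\mathsf{NP}\not\subseteq\mathsf{BPP}$, no polynomial-time algorithm finds an affordable bid of value at least $\mul/n^{(d-1)/2-\eps}$ on all instances with $X=[n]^d$.
\end{theorem}

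The idea is to scatter the valuable cells at random, so that a good bid must be high on a large box. Prices then force this box to contain few non-edges of the graph.

\begin{proof}
Given such an algorithm, we approximate MBB within $n^{1-\alpha}$, where $\alpha=\eps/(8d)$. We may assume that $n$ is large. We may also assume that there is a biclique with $n^{1-\alpha}$ vertices per side, since otherwise one edge suffices. Label both sides by $[n]$. By averaging, after one of the $n$ cyclic shifts of the right labels, the two sides of this biclique share a set $Z$ of at least $n^{1-2\alpha}$ labels. We try all shifts and analyze this one. Let $E\subseteq[n]^2$ be the edge set, so that $Z\times Z\subseteq E$.

\emph{The instance.} Call a cell $x$ \emph{clean} if $(x_k,x_l)\in E$ for all $k<l$. Let $P\subseteq X$ be $\delta$-random, with $\delta=1/\lceil n^{(d-1)/2}\rceil$. Cells in $P$ have value $1$, and the others have value $0$. Clean cells outside $P$ have price $n^{-d}$, and the others have price $1$. The budget is $B=|P|+1$. With probability at least $1/2$, property~\eqref{eq:spread} holds and
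\[
B\le3n^{(d+1)/2},\qquad |P\cap Z^d|\ge\delta|Z|^d/2=\Omega\big(n^{(d+1)/2-\eps/4}\big).
\]
Suppose that this is the case. The bid with multipliers $1$ on $Z$ and $0$ elsewhere captures $Z^d$. All these cells are clean, so their price is at most $|P|+1$. Hence $\mul\ge|P\cap Z^d|$.

\emph{Recovering a biclique.} Let $r$ be the bid returned by the algorithm, and consider the threshold set $T=\{x:\prod_k r_k(x_k)\ge1\}$. The value of the bid is $|T\cap P|$, which is therefore $\Omega(n^{1+3\eps/4})$. By~\eqref{eq:spread}, $|T|=\Omega(n^{(d+1)/2+3\eps/4})$. Lemma~\ref{lem:dyadic} then gives a box $A_1\times\dots\times A_d\subseteq T$ with at least $n^{(d+1)/2+\eps/2}$ cells.

Let $A_k,A_l$, with $k<l$, be its two largest sides. Both have size at least $\sqrt n$, as otherwise the box would have fewer than $n\cdot n^{(d-1)/2}$ cells. Every cell of $T$ that is not clean is captured at price $1$, so there are at most $B$ such cells. Consequently, at most a fraction $3n^{-\eps/2}$ of the pairs in $A_k\times A_l$ are non-edges.

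Take the $t=\lfloor n^{\eps/2}/6\rfloor$ vertices of $A_k$ with the fewest non-neighbours in $A_l$. Together they have at most $|A_l|/2$ non-neighbours there, and so at least $\sqrt n/2\ge t$ common neighbours. We have found a $K_{t,t}$ with $t\ge n^\alpha$, which is an $n^{1-\alpha}$-approximation.
\end{proof}

\subsection{An approximation scheme for two dimensions}

In this subsection there are $m$ rows and $n$ columns. Cell $(i,j)$ has price $p_iq_j$, and $v_{1j}\ge\dots\ge v_{mj}$ for every $j$. For a set $R$ of rows, write $p(R)=\sum_{i\in R}p_i$ and $v_j(R)=\sum_{i\in R}v_{ij}$. We seek a staircase $(R_j)$ maximizing $\sum_j v_j(R_j)$ subject to $\sum_j q_jp(R_j)\le B$. With one row this is the knapsack problem, so it is NP-hard.

\begin{theorem}\label{thm:ptas}
Let $d=2$, let prices be multiplicative, and let values be monotone along one dimension. For every fixed $\eps>0$, an affordable bid of value at least $(1-\eps)\mul$ can be computed in polynomial time.
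\end{theorem}

The proof has three steps. We first free a small part of the budget. We spend it on rounding all the sets $R_j$ into a family of polynomial size, keeping them nested. We then optimize over nested sets from this family by dynamic programming. We take $1/\eps\ge7$ to be an integer, set $\eta=\eps/20$, and prove the ratio $1-6\eps$, which suffices.

\begin{lemma}[Slack]\label{lem:slack}
There are a set $I$ of rows and a set $J$ of columns, each of size at most $1/\eps$, and a staircase $S$ such that
\[
v(S)\ge(1-4\eps)\mul\qquad\text{and}\qquad p(S)+\tfrac{\eps}{2}\,p\big(S\setminus(I\times J)\big)\le B.
\]
\end{lemma}

\begin{proof}
Let $S^*$ be an optimal staircase. Prices and values of rows and columns below refer to their cells in $S^*$. Let $I$ and $J$ consist of the rows and columns of value greater than $\eps\mul$.

Sort the nonempty columns outside $J$ by increasing ratio of value to price. Mark the shortest prefix that carries at least an $\eps$ fraction of their total price. The last marked column has value at most $\eps\mul$, and by the sorting so do all the other marked columns together. Mark rows outside $I$ in the same way.

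Deleting the marked rows and columns leaves a staircase $S$ and loses value at most $4\eps\mul$. Every cell outside $I\times J$ has its row outside $I$ or its column outside $J$. The price saved is therefore at least $\frac\eps2p(S^*\setminus(I\times J))$, and $S\subseteq S^*$.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Given $I\subseteq[m]$ with $|I|\le1/\eps$, we can list in polynomial time a family $\F$ of sets of rows for which there is a map $\cl:2^{[m]}\to\F$ such that:
\begin{enumerate}
\item[(a)] $R\subseteq R'$ implies $\cl(R)\subseteq\cl(R')$;
\item[(b)] $v_j(\cl(R))\ge v_j(R)$ for every column $j$;
\item[(c)] $p(\cl(R))\le p(R)+5\eta\,p(R\setminus I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\mathbb Z$, let $\pi_t=(1+\eta)^t$, and define the class $C_t=\{i\notin I:\pi_{t-1}<p_i\le\pi_t\}$. If $R\subseteq I$, set $\cl(R)=R$. Otherwise, let $W$ be the least integer power of $2$ that is at least $p(R\setminus I)$, and let $h_t=|R\cap C_t|$.

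Call class $t$ \emph{cheap} if $\pi_t\le\eta W/m$, and \emph{intermediate} if $\eta W/m<\pi_t\le2W$. Every other class has $h_t=0$. There are at most $N=\lceil\log_{1+\eta}(2m/\eta)\rceil$ intermediate classes. Let $g_t$ be the largest of $1,2,4,\dots$ with $g_t\pi_t\le\eta W/N$, or $1$ if there is none. In both cases,
\begin{equation}\label{eq:grid}
(g_t-1)\pi_t\le\frac{\eta W}{N}\qquad\text{and}\qquad g_t\pi_t>\frac{\eta W}{2N}.
\end{equation}
The set $\cl(R)$ consists of $R\cap I$, all cheap classes, and the first $\min\{|C_t|,g_t\lceil h_t/g_t\rceil\}$ rows of every other class.

For (a), the case $R\subseteq I$ is immediate. Otherwise, when $R$ grows, $W$ and the $h_t$ do not decrease, and cheap classes stay cheap. Each $g_t$ is replaced by a multiple of itself, so $g_t\lceil h_t/g_t\rceil$ does not decrease.

Property (b) holds by monotonicity of the values, since $\cl(R)$ contains $R\cap I$ and the first $h_t$ rows of each class.

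For (c), those first rows cost at most $\sum_t h_t\pi_t\le(1+\eta)p(R\setminus I)$. The additional rows cost at most $\eta W$ in cheap classes and, by~\eqref{eq:grid}, at most $\eta W$ in intermediate classes. Finally, $W<2p(R\setminus I)$.

To list $\F$, observe that $\cl(R)$ is determined by $R\cap I$, by $W$, and by the integers $\lceil h_t/g_t\rceil$ of the intermediate classes. Since $\sum_t h_t\pi_t\le2W$, inequality~\eqref{eq:grid} bounds the sum of these integers by $N+4N/\eta\le5N/\eta$. The number of choices for them is at most
\[
\binom{5N/\eta+N}{N}\le(17/\eta)^N,
\]
which is polynomial in $m$ for fixed $\eta$. There are at most $2^{1/\eps}$ choices for $R\cap I$, and the number of choices for $W$ is polynomial in the input length.
\end{proof}

There may still be exponentially many chains of nested sets in $\F$, and the best set for a column depends on the whole chain. We remove this dependence by letting a column buy its rows in stages, and charging it the full price at each stage. Fix the constant $s=\lceil\eps^{-1}\log_{1+\eta}(1/\eta)\rceil$.

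\begin{definition}[Plan]
A \emph{plan} over a family $\F'$ is a strictly increasing chain of nonempty members of $\F'$, cut into consecutive \emph{stages} of at most $s$ sets, together with purchases. Let $T_h$ be the largest set of stage $h$, and let $T_0=\varnothing$. In each stage $h$, each column $j$ may buy at most one set $R$ of that stage. It then \emph{pays} $q_jp(R)$ and is \emph{credited} with $v_j(R\setminus T_{h-1})$.
\end{definition}

Giving each column the largest set that it bought produces a staircase. Its price is at most the total payment. Its value is at least the total credit, because the sets credited to a column are disjoint subsets of the set it receives. The next lemma is an approximate converse.

\begin{lemma}\label{lem:plan}
For every staircase $S$ whose sets $R_j$ lie in $\F'$, there is a plan over $\F'$ with credit at least $(1-\eps)v(S)$ and payment at most $(1+4\eta)p(S)$.
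\end{lemma}

\begin{proof}
Place a nonempty set $R$ in \emph{band} $b\in\mathbb Z$ if $\eta^{-b}\le p(R)<\eta^{-b-1}$. For some residue modulo $1/\eps$, the columns whose sets lie in bands of that residue carry at most an $\eps$ fraction of the value. Empty these columns. The other bands form runs of fewer than $1/\eps$ consecutive bands, and the prices of sets in different runs differ by a factor greater than $1/\eta$.

Cut the price range of each run into at most $s$ intervals of ratio at most $1+\eta$. Replace each remaining nonempty $R_j$ by the largest remaining set $R'_j$ whose price lies in the same interval. As the sets are nested, $R_j\subseteq R'_j$. Each run that contains some $R'_j$ gives one stage, consisting of those sets.

A column whose set $R'_j$ is in stage $h$ buys $T_1,\dots,T_{h-1}$ and $R'_j$. Its credit is $v_j(R'_j)\ge v_j(R_j)$, and its payment is at most
\[
q_jp(R'_j)(1+\eta+\eta^2+\cdots)\le\frac{1+\eta}{1-\eta}\,q_jp(R_j)\le(1+4\eta)q_jp(R_j).\qedhere
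\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
\emph{Rounding the values.} Let $v^*\le\mul$ be the largest value of an affordable cell. Cap all values at $v^*$ and round them down to multiples of $\eps v^*/(mn)$. This preserves monotonicity, and lowers the value of an affordable set by at most $\eps\mul$. At the cost of a factor $1-\eps$, we may thus assume that values are integers of size at most $mn/\eps$.

\emph{Computing plans.} Fix a family $\F'$ of polynomial size. For each $T\in\F'\cup\{\varnothing\}$ and each integer $0\le z\le m^2n^2/\eps$, we compute the least payment of a plan with largest set $T$ and credit $z$. We start from the empty plan and process the sets $T$ by increasing size. For each, we try all choices of the last stage and of the largest set preceding it. There are polynomially many choices, as $s$ is constant. Once they are fixed, every column has at most $s+1$ options in the last stage, with known payments and credits, whatever it bought earlier. We add the columns one at a time by the usual knapsack recursion over total credit. Hence a plan of maximum credit within any given budget can be found in polynomial time.

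\emph{The algorithm.} Enumerate sets $I$ and $J$ of size at most $1/\eps$, and construct $\F$ from $I$. Enumerate pairwise nested sets from $\F$ for the columns in $J$, and pay for them if the budget allows. Let $\F'$ consist of the members of $\F$ that are nested with all these sets. For the columns outside $J$, compute a plan over $\F'$ of maximum credit within the remaining budget. Each choice produces an affordable staircase, and we return the best.

\emph{Correctness.} Take $I$, $J$ and $S=(R_j)$ from Lemma~\ref{lem:slack}, and consider the choice $\cl(R_j)$ for $j\in J$. By Lemma~\ref{lem:round}(a), the sets $\cl(R_j)$ with $j\notin J$ are nested and lie in $\F'$. Apply Lemma~\ref{lem:plan} to them. Since $(1+4\eta)(1+5\eta)\le1+10\eta$, the total spent is at most
\[
\sum_{j\in J}q_j\big(p(R_j)+5\eta\,p(R_j\setminus I)\big)+(1+10\eta)\sum_{j\notin J}q_jp(R_j)
\le p(S)+10\eta\,p\big(S\setminus(I\times J)\big)\le B.
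\]
This plan is therefore available to the algorithm. By Lemma~\ref{lem:round}(b), the output has value at least $(1-\eps)v(S)$. The overall ratio is at least $(1-\eps)^2(1-4\eps)\ge1-6\eps$.
\end{proof}

\section{Inefficiency of Multiplicative Bidding}

We now compare $\mul$ with $\opt$. Each upper bound converts an arbitrary affordable set into an affordable bid in polynomial time. Starting from an optimal set bounds the gap, and starting from a $2$-approximate knapsack solution gives an algorithm with the same asymptotic ratio. We need two elementary lemmas.

\begin{lemma}[Covering]\label{lem:cover}
Let every cell of $S$ have price at most $B$. Given $M$ bids whose captured sets cover $S$ and have prices summing to at most $KB$, we can find an affordable bid of value at least $v(S)/(M+(d+1)K)$ in polynomial time.
\end{lemma}

\begin{proof}
Let $T$ be a capturable set of price $\lambda B$ whose cells differ only in the first $k$ coordinates. We show by induction on $k$ that $T$ splits into at most $1+(k+1)\lambda$ capturable parts, each affordable or a single cell. This is clear for $k=0$.

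For $k\ge1$, slice $T$ by coordinate $k$. Any union of slices is capturable. Merge affordable slices until no two parts can be merged within the budget. If these slices have total price $\lambda'B$, at most $1+2\lambda'$ parts remain. Any other slice has price $\lambda''B$ with $\lambda''>1$, and by induction splits into at most $1+k\lambda''\le(k+1)\lambda''$ parts. Summing proves the claim.

The $M$ given sets thus split into at most $M+(d+1)K$ parts. The affordable parts cover $S$, and we take the most valuable one.
\end{proof}

\begin{lemma}\label{lem:boxes}
A product set with $G$ elements can be partitioned into at most $4\sqrt G$ boxes of at most $\sqrt G$ elements each.
\end{lemma}

\begin{proof}
Assume $G>1$, and let $g_1,g_2,\dots$ be the sizes of the sides. Let $k$ be the first index with $g_1\cdots g_k>\sqrt G$. Put $a=g_1\cdots g_{k-1}$ and $h=\lfloor\sqrt G/a\rfloor$, so that $1\le h<g_k$ and $\sqrt G/2\le ah\le\sqrt G$. Keep the first $k-1$ sides whole, cut side $k$ into $\lceil g_k/h\rceil$ pieces of size at most $h$, and cut the later sides into singletons. This gives at most $2G/(ah)\le4\sqrt G$ boxes.
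\end{proof}

\subsection{General instances}

\begin{theorem}\label{thm:general}
Let $n_d$ be the largest of the $n_k$, and let $G=n_1\cdots n_{d-1}$. The gap is at most $(d+5)\sqrt G$. For all such sizes, there is an instance with equal prices and gap $\Omega(\sqrt G)$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $S$ be affordable, and partition $[n_1]\times\dots\times[n_{d-1}]$ by Lemma~\ref{lem:boxes}. For each box $Q$, bid $1$ on its sides and $0$ elsewhere in the first $d-1$ dimensions. Let $r_d(j)$ be the largest price in $S\cap(Q\times\{j\})$, or $0$ if this set is empty. This bid captures all of $S\cap(Q\times[n_d])$. For each $j$ it captures at most $\sqrt G$ cells, each of price at most $r_d(j)$. Together, these bids cover $S$ and spend at most $\sqrt G\,p(S)$. Apply Lemma~\ref{lem:cover}.

\emph{Lower bound.} We may assume $G\ge256$. Let $\delta=1/\sqrt G$. The expected size of a $\delta$-random $P\subseteq X$ is $n\sqrt G\ge16$, so some $P$ satisfies~\eqref{eq:spread} and
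\begin{equation}\label{eq:size}
n\sqrt G/2\le|P|\le2n\sqrt G.
\end{equation}
Give every cell price $1$, give value $1$ to the cells of $P$ and $0$ to the rest, and set $B=|P|$. Then $\opt=|P|$, while $\mul\le C(\delta B+n)\le3Cn$.
\end{proof}

\subsection{Multiplicative prices and monotone values}

We next show that a monotone dimension with $n$ settings behaves like an arbitrary dimension with only $\log n$ settings. We arrange its settings into logarithmically many sequences of blocks. Along each sequence, the bound on the price of a block grows geometrically, so that the last block purchased can be charged for all earlier ones.

\begin{theorem}[Upper bound]\label{thm:upper}
If prices are multiplicative and values are monotone along dimension $1$, the gap is
\[
O\Big(\sqrt{(1+\log n_1)\,n_2\cdots n_{d-1}}\Big).
\]
For $d=2$ this is $O(\sqrt{1+\log n_1})$, whatever the number of columns. If values are monotone along dimensions $1,\dots,d-1$ and the ratio of any two prices is $n^{O(1)}$, the gap is $O((\log n)^{d-3/2})$.
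\end{theorem}

\begin{proof}
We call the last coordinate of a cell its \emph{column}.

\emph{Classes and blocks.} For a setting $a$ of a dimension $k<d$, let $e_k(a)=\lceil\log p_k(a)\rceil$. In a monotone dimension, a \emph{class} consists of the settings with a given value of $e_k$. In any other dimension, each setting is a class by itself. The \emph{rank} of a setting is its position in its class, in increasing order. Let $t_k(a)$ be the level of this rank, and put $s_k(a)=e_k(a)+t_k(a)$.

A \emph{block} consists of the settings of one class whose ranks have a given level. The price factors in the block of $a$ sum to at most $2^{s_k(a)}$. Let $b_k\le n_k$ be the number of nonempty blocks in dimension $k$, and set
\[
G=(1+\lfloor\log n_1\rfloor)\,b_2\cdots b_{d-1}.
\]
We prove that the gap is $O(\sqrt G)$. This gives both claims, since under the second hypothesis there are $O(\log n)$ classes in each dimension $k<d$, and so $b_k=O(\log^2n)$.

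\emph{Moving cells to low ranks.} Let $S_0$ be affordable. Fewer than $2^{d-1}$ of its cells cost more than $B/2^{d-1}$. Each can be captured alone, so it suffices to handle the remaining cells.

Consider a product of $d-1$ classes and one column. Replace the remaining cells of $S_0$ in this product by equally many of its most valuable cells, breaking ties in favour of a smaller coordinate sum. Do this in every such product, and call the result $S$. No value is lost. Prices within a product differ by a factor less than $2^{d-1}$, so $p(S)\le2^{d-1}B$ and every cell of $S$ costs at most $B$. By monotonicity, lowering the rank of a coordinate within its class keeps a cell in $S$.

\emph{Charging blocks to $S$.} A \emph{tile} is a product of $d-1$ blocks and one column $j$. Its cells $x$ all have the same \emph{scale} $\sigma=\sum_{k<d}s_k(x_k)$. Define its \emph{weight} as $2^\sigma p_d(j)$, which is at least its price.

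If a tile with levels $t_1,\dots,t_{d-1}$ meets $S$, then $S$ contains all cells of the same classes and column with ranks in $D_{t_1}\times\dots\times D_{t_{d-1}}$. Side $k$ of this box has at least $2^{t_k-1}$ settings, each with price factor greater than $2^{e_k-1}$. The price of the box is thus at least $4^{-(d-1)}$ times the weight of the tile. Distinct tiles give disjoint boxes. Hence the tiles meeting $S$ have total weight at most
\begin{equation}\label{eq:weight}
4^{d-1}p(S)\le8^{d-1}B.
\end{equation}

\emph{The bids.} The \emph{track} of a cell $x$ consists of the level $t_1(x_1)$ and the blocks of $x_2,\dots,x_{d-1}$. Tracks range over a product set with $G$ elements, which we partition by Lemma~\ref{lem:boxes}. Fix one box $Q$ of tracks. For each column $j$, let $\sigma_j$ be the largest scale of a cell of $S$ with column $j$ and track in $Q$, or $-\infty$ if there is none. Let $T_Q$ consist of the cells $x$ with track in $Q$ and scale at most $\sigma_{x_d}$.

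This is a threshold set. Indeed, for $k<d$ take $f_k=s_k$ on the settings allowed by side $k$ of $Q$ and $f_k=+\infty$ on the rest, and take $f_d(j)=-\sigma_j$. The sets $T_Q$ are therefore capturable, and they cover $S$.

Two tiles with the same track and column differ only in their class in dimension $1$, so their scales are distinct integers. Summing a geometric series on each track, the price of $T_Q$ in column $j$ is at most $2\sqrt G\cdot2^{\sigma_j}p_d(j)$. When $\sigma_j$ is finite, $2^{\sigma_j}p_d(j)$ is the weight of a tile meeting $S$, and distinct pairs $(Q,j)$ give distinct tiles. By~\eqref{eq:weight},
\[
\sum_Qp(T_Q)\le2\cdot8^{d-1}\sqrt G\,B.
\]
There are at most $4\sqrt G$ sets $T_Q$, so Lemma~\ref{lem:cover} completes the proof.
\end{proof}

We now turn to the lower bounds.

\begin{theorem}[Lower bounds]\label{thm:lower}
There are instances on $[n]^d$ with multiplicative prices and the following gaps:
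\begin{enumerate}
\item[(a)] at least $\sqrt{\lfloor\log(n+1)\rfloor/8}$, for $d=2$ and values monotone along both dimensions;
\item[(b)] $\Omega(\sqrt{n^{d-2}\log n})$, for $d\ge2$ and values monotone along dimension $1$;
\item[(c)] $\Omega(\sqrt{n^{d-2}/\log n})$, for $d\ge3$ and values monotone along all dimensions.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L=\lfloor\log(n+1)\rfloor$. A \emph{graded} dimension begins with consecutive groups $a=1,\dots,L$, where group $a$ has $2^{a-1}$ settings with price factor $2^{1-a}$. The factors in each group sum to $1$. Any leftover settings come last and have factor $1$. Their cells have value $0$, so we may ignore them.

\smallskip
\emph{(a)} Let both dimensions be graded, and set $B=L$. Call the product of row group $a$ and column group $b$ the \emph{rectangle} $(a,b)$. It has price $1$. Give its cells value $2^{1-L}$ if $a+b\le L+1$, and $0$ otherwise. Values are monotone along both dimensions. A rectangle with $a+b=L+1-g$ has total value $2^{-g}$, for $g\ge0$. Buying the $L$ rectangles with $g=0$ shows that $\opt\ge L$.

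Consider an affordable staircase, and let $z_{ab}$ be the fraction of rectangle $(a,b)$ that it contains. Then $\sum_{a,b}z_{ab}\le L$. A staircase containing $(i,j)$ and $(i',j')$ contains $(i,j')$ or $(i',j)$. Choosing $i,j,i',j'$ independently and uniformly from groups $a,b,a',b'$ gives
\[
z_{ab}\,z_{a'b'}\le z_{ab'}+z_{a'b}.
\]
Fix $g$, and sum over all ordered pairs of rectangles with $a+b=a'+b'=L+1-g$. Such a pair is determined by $(a,b')$, and also by $(a',b)$. Therefore
\[
\Big(\sum_{a+b=L+1-g}z_{ab}\Big)^2\le2L.
\]
It follows that $\mul\le\sum_{g\ge0}2^{-g}\sqrt{2L}=\sqrt{8L}$.

\smallskip
\emph{(b)} Let $n$ be large, and consider the smaller grid $X'=[L]\times[n]^{d-1}$. Put $G=Ln^{d-2}$ and $\delta=1/\sqrt G$. As in Theorem~\ref{thm:general}, take $P\subseteq X'$ satisfying~\eqref{eq:spread} and~\eqref{eq:size}.

In our instance, dimension $1$ is graded, all other price factors are $1$, and $B=|P|$. For $i$ in group $a$ and $y\in[n]^{d-1}$, let
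\[
v_{(i,y)}=\max\{2^{1-a'}:a'\ge a,\ (a',y)\in P\},
\]
where the empty maximum is $0$. This is non-increasing in $i$. For each $(a,y)\in P$, the cells $(i,y)$ with $i$ in group $a$ have total price $1$ and total value $1$. Hence $\opt\ge|P|\ge n\sqrt G/2$.

Let $T$ be an affordable threshold set, and let $z_{a,y}$ be the fraction of the settings $i$ in group $a$ with $(i,y)\in T$. Then $\sum z_{a,y}\le B$. Bounding the maximum by a sum,
\[
v(T)\le\sum_{g\ge0}2^{-g}\sum_{(a,y):\,(a+g,y)\in P}z_{a,y}.
\]
Choose a uniformly random setting $i_a$ from each group $a$, and let
\[
T_g=\{(a+g,y):1\le a\le L-g,\ (i_a,y)\in T\}.
\]
This is a threshold set in $X'$, and $\mathbb E|T_g|\le B$. The inner sum above equals $\mathbb E|T_g\cap P|$, which by~\eqref{eq:spread} is at most $C(\delta B+n)\le3Cn$. Thus $\mul\le6Cn$, and the gap is $\Omega(\sqrt G)$.

\smallskip
\emph{(c)} Let $n$ be large and write $|x|=\sum_kx_k$. Choose $c$ so that $H=\{x:|x|=c\}$ has at least $n^{d-1}/d$ cells.

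We first count threshold sets. Each can be represented with finite $f_k$ and with no sum equal to $0$: replace infinities by large numbers, and then lower $f_1$ slightly. It is then determined by a region of the arrangement of the $n^d$ hyperplanes $\sum_kf_k(x_k)=0$ in $\mathbb R^{dn}$. There are at most $\sum_{i\le dn}\binom{n^d}{i}\le(n^d+1)^{dn}$ such regions~\cite{Buck}. If $\U$ is the family of intersections of threshold sets with $H$, then $\ln(4|\U|)\le\Lambda:=2d^2n\ln n$.

Since $d\ge3$, we have $\delta:=\sqrt{\Lambda/|H|}\le1$. By Lemma~\ref{lem:random} and Chebyshev's inequality, there is $P\subseteq H$ with $\delta|H|/2\le|P|\le2\delta|H|$ such that every threshold set $T$ satisfies $|T\cap P|\le2\delta|T\cap H|+\Lambda$.

Set $B=|P|$ and $p_x=(B+1)^{c-|x|}$, which is multiplicative. Give value $1$ to the cells of $P$ and to all cells with $|x|<c$, and value $0$ to the rest. Values are monotone along every dimension, and $\opt\ge|P|$. An affordable set contains no cell with $|x|<c$, and at most $B$ cells of $H$. Hence $\mul\le2\delta B+\Lambda\le5\Lambda$, and the gap is at least $\frac1{10}\sqrt{|H|/\Lambda}$.
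\end{proof}

Theorems~\ref{thm:general}, \ref{thm:upper} and~\ref{thm:lower} combine as follows.

\begin{theorem}\label{thm:gap}
For every fixed $d\ge2$, the worst-case gap on $[n]^d$ is $\Theta(n^{(d-1)/2})$. With multiplicative prices and values monotone along one dimension, it is $\Theta(\sqrt{n^{d-2}\log n})$. Requiring monotonicity along all dimensions lowers the latter by at most a constant factor if $d=2$, and by at most a factor $O(\log n)$ if $d\ge3$.
\end{theorem}

\section{Future directions}

We determined the loss of multiplicative bidding for any fixed number of features, both in general and under the assumptions of~\cite{BFMW}. For two features under those assumptions, we also showed that nearly optimal multipliers can be computed efficiently.

Some questions remain. For three or more features with monotonicity along several of them, our bounds differ by a logarithmic factor. If values are monotone along all features and prices are polynomially related, Theorem~\ref{thm:upper} makes the gap polylogarithmic, but we have not determined its exponent for $d\ge3$. On the computational side, we do not know whether Theorem~\ref{thm:ptas} can be made fully polynomial. Finally, each cell in this model offers one purchase at one price. It would be useful to extend the results to cells in which higher bids buy more clicks, as in the landscapes of~\cite{FMPS}.

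\begin{thebibliography}{99}

\bibitem{BEMS} M.~Bateni, H.~Esfandiari, V.~Mirrokni and S.~Seddighin. A study of compact reserve pricing languages. In \emph{AAAI}, pages 363--368, 2017.

\bibitem{BFMW} M.~Bateni, J.~Feldman, V.~Mirrokni and S.~C.~Wong. Multiplicative bidding in online advertising. In \emph{EC}, pages 715--732, 2014. arXiv:1404.6727.

\bibitem{Buck} R.~C.~Buck. Partition of space. \emph{American Mathematical Monthly}, 50(9):541--544, 1943.

\bibitem{CK} C.~Chekuri and S.~Khanna. A polynomial time approximation scheme for the multiple knapsack problem. \emph{SIAM Journal on Computing}, 35(3):713--728, 2005.

\bibitem{FMPS} J.~Feldman, S.~Muthukrishnan, M.~P\'al and C.~Stein. Budget optimization in search-based advertising auctions. In \emph{EC}, 2007. arXiv:cs/0612052.

\bibitem{FKL} A.~Filos-Ratsikas, C.~Kokkalis and M.~Latifian. Nash equilibria in auctions with pacing strategies: Complexity and inefficiency. arXiv:2609.34515, 2026.

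\bibitem{HM} D.~S.~Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{Journal of the ACM}, 32(1):130--136, 1985.

\bibitem{IK} O.~H.~Ibarra and C.~E.~Kim. Fast approximation algorithms for the knapsack and sum of subset problems. \emph{Journal of the ACM}, 22(4):463--468, 1975.

\bibitem{Man} P.~Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the Small Set Expansion Hypothesis. \emph{Algorithms}, 11(1):10, 2018. arXiv:1705.03581.

\bibitem{RS} P.~Raghavendra and D.~Steurer. Graph expansion and the unique games conjecture. In \emph{STOC}, pages 755--764, 2010.

\end{thebibliography}
\end{document}
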